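\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\vskip0.07in\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Finite time blow-up for the Majda-Biello system on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Robin and Neumann problems for the Majda-Biello system on the half-line are
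known to be locally well-posed. We show that they need not be globally
well-posed, although on the line the system conserves a positive energy. If the
dispersion coefficient $\alpha$ is small, then for every choice of the Robin
parameters there are smooth compactly supported initial data whose solution,
with zero boundary data, has energy growing like $(T-t)^{-1}$ at a finite time
$T$. For the Neumann problem these data can be arbitrarily small. The
singularity is described by an exact discretely self-similar solution, which is
stable in finite codimension. It is driven by a short wave that is trapped at
the boundary and amplified by reflection. For $\alpha=1$, and for the KdV
equation itself, we prove blow-up when the Robin parameter is positive and the
boundary data are in $H^{s/3}$, $s<0$.
\end{abstract}

\maketitle

\section{Introduction and Results}

This work asks whether solutions of the Majda-Biello (MB) system on the
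half-line exist for all time. We study the initial-boundary value problem (ibvp)
with zero Robin data,
\begin{subequations}\label{MB}
\begin{align}
&\p_tu+\p_x^3u+\p_x(v^2)=0,\qquad x>0,\ t>0,\\
&\p_tv+\alpha\p_x^3v+\p_x(uv)=0,\\
&(u,v)(x,0)=(u_0,v_0)(x),\\
&(u_x+\gamma_1u,\ v_x+\gamma_2v)(0,t)=(0,0).\label{MB-bc}
\end{align}
\end{subequations}
Here $u,v$ are real, $\alpha>0$ and $\gamma=(\gamma_1,\gamma_2)\in\rr^2$. The
case $\gamma=0$ is the Neumann problem.

The system was derived in \cite{mb} for the interaction of barotropic and
equatorial baroclinic Rossby waves, with $\alpha$ slightly less than $1$. On the
line it conserves the energy, which in the normalization \eqref{MB} is
$E=\int(u^2+2v^2)\,dx$. For $0<\alpha<1$ this makes all $L^2$ solutions global
\cite{oh}. On the half-line we have instead
\begin{equation}\label{flux}
\frac{dE}{dt}=\Big[2uu_{xx}-u_x^2+2\alpha(2vv_{xx}-v_x^2)+4uv^2\Big]_{x=0}.
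\end{equation}
With zero Dirichlet data the energy cannot increase. Under \eqref{MB-bc} the
flux has no sign. Himonas and Yan \cite{hy} proved that the Robin and Neumann
problems are locally well-posed, with initial data in $H^s$ and boundary data in
$H^{s/3}$. For $0<\alpha<1$ their range is $0\le s<\frac32$. We show that this
local theory cannot in general be made global.

To state the results we need some notation. We write $\jb{x}=1+|x|$, and
$\|\cdot\|$ for the norm of $L^2(0,\infty)$. The spaces $X$ and $N$ are defined
by
\[
\|f\|_X^2\doteq\|\jb{x}^{1/2}f\|^2+\|\jb{x}^{1/2}f'\|^2,
\qquad
\|f\|_N\doteq\|\jb{x}f\|.
\]
Also, $\mathcal X_T$ is the space of $w\in C([0,T];X)$ with
$w_{xx}\in L^2(\rr^+\times(0,T))$. A solution of \eqref{MB} on $[0,T)$ is a pair
$\bu=(u,v)$ that lies in $\mathcal X_{T'}^2$ for all $T'<T$, solves the
equations in distributions, and satisfies \eqref{MB-bc} for almost every $t$.
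Data in $X^2$ have a unique local solution (see Section \ref{sec:lin}).

\begin{theorem}[Blow-up for the Robin and Neumann ibvp's]\label{thm-main}
There is $\alpha_0>0$ such that for each $0<\alpha<\alpha_0$ there is $r>0$ with
the following property. Let $\gamma\in\rr^2$ be arbitrary, and let $T>0$ satisfy
$|\gamma|T^{1/3}\le r$. Then there are $u_0,v_0\in C_c^\infty[0,\infty)$ for
which the solution of \eqref{MB} exists on $[0,T)$, belongs to
$C([0,T);H^4)\cap C^1([0,T);H^1)$, and satisfies
\begin{equation}\label{rate}
\|u(t)\|\simeq\|v(t)\|\simeq(T-t)^{-1/2},\qquad u(0,t)\simeq(T-t)^{-2/3}
\qquad\text{as }t\to T.
\end{equation}
If $\gamma=0$, then by taking $T$ large the data can be made arbitrarily small
in any given $H^k(0,\infty)$.
\end{theorem}

On each $[0,T']$, $T'<T$, these classical solutions lie in the Bourgain spaces
in which \cite{hy} proves uniqueness, because the weights of those spaces are
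bounded by $\jb{\xi}^3+\jb{\tau}$. By \eqref{rate} they leave every $H^s$,
$s\ge0$, at time $T$.

The number $\alpha_0$ is not explicit, and we do not claim that Theorem
\ref{thm-main} reaches the atmospheric values of $\alpha$. Whether blow-up with
zero boundary data occurs for $\alpha$ near $1$ is left open.

\head{The KdV ibvp.}
At $\alpha=1$ we have a result with rough boundary data. If
$\gamma_1=\gamma_2=\gamma$, then the solutions with $u=v$ are those of
\begin{equation}\label{KdV}
\p_tu+\p_x^3u+\p_x(u^2)=0,\qquad u(x,0)=u_0(x),\qquad
(u_x+\gamma u)(0,t)=\varphi(t).
\end{equation}

\begin{theorem}[Blow-up for the KdV Robin ibvp]\label{thm-kdv}
Let $\gamma>0$ and $1<p<2$. There are $T>0$, $u_0\in H^4(0,\infty)$,
$\varphi\in L^p(0,T)$ and a solution $u\in C([0,T);H^3)\cap C^1([0,T);L^2)$ of
\eqref{KdV} such that
\[
(T-t)\,u(x,t)\longrightarrow\tfrac12\max\{\gamma^{-1}-x,0\}
\qquad\text{uniformly in }x\ge0,\text{ as }t\to T.
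\]
In particular $\|u(t)\|_{H^s(0,\infty)}\to\infty$ for every $s\in\rr$.
\end{theorem}

The local theory of \eqref{KdV} was developed in \cite{hmy,hy-kdv}. Gallego and
Kwak \cite{gk} obtain local well-posedness in $H^s\times H^{s/3}$ for
$-\frac34<s<\frac32$ and all real $\gamma$. Since $L^p\subset H^{1/2-1/p}$,
Theorem \ref{thm-kdv} shows that global well-posedness fails when $\gamma>0$ and
$-\frac34<s<0$.

\head{The linear Robin problem.}
The proof of Theorem \ref{thm-main} has three steps. The first is an estimate,
with control of the dependence on the Robin parameter, for
\begin{equation}\label{lin}
\p_tw+\beta\p_x^3w=f,\qquad w(x,0)=w_0(x),\qquad (w_x+\gamma w)(0,t)=0.
\end{equation}

\begin{theorem}[Linear estimates]\label{thm-lin}
Fix $\beta>0$, let $0<T\le1$, and let $\gamma$ vary in a bounded interval. For
$w_0\in X$ and $f\in L^2(0,T;N)$, problem \eqref{lin} has a unique solution
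$w=S_{\beta,\gamma}[w_0;f]\in\mathcal X_T$, and
\begin{equation}\label{lin-est}
\|w\|_{\mathcal X_T}\lesssim\|w_0\|_X+\|f\|_{L^2(0,T;N)}.
\end{equation}
As an operator with values in $C([0,T];X)$, $S_{\beta,\gamma}$ is Lipschitz in
$\gamma$ in the operator norm.
\end{theorem}

\head{The singular solution.}
The second and main step is the construction of one exact solution of the
Neumann problem. In the variables
\begin{equation}\label{ss-var}
\tau=1-t,\qquad y=x\tau^{-1/3},\qquad \theta=\Omega\log(1/\tau)
\end{equation}
it is periodic in $\theta$. Its first component is close to a multiple of
\begin{equation}\label{Phi}
\Phi(y)\doteq3\int_0^\infty\eta\,e^{-\eta y-\eta^3}d\eta,
\qquad \Phi(0)=\Gamma(\tfrac23),\quad\Phi'(0)=-1.
\end{equation}

\begin{theorem}[A discretely self-similar solution]\label{thm-dss}
For $0<\alpha<\alpha_0$ there are $\Omega\simeq\alpha^{-1/2}$ and a real profile
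$\bW=(U,V)\in C(\rr/2\pi\mathbb Z;X^2)$ such that
$\bu^\star(x,t)=\tau^{-2/3}\bW(y,\theta)$ solves \eqref{MB} on $[0,1)$ with
$\gamma=0$. Uniformly in $\theta$,
\begin{equation}\label{dss-est}
\big\|U(\cdot,\theta)-\tfrac76\Phi\big\|_{L^\infty}
+\big|\,\|V(\cdot,\theta)\|^2-\tfrac76\,\big|\lesssim\alpha^{1/12}.
\end{equation}
\end{theorem}

The third step shows that this singularity persists under changes of the data
and of $\gamma$.

\begin{theorem}[Stability in finite codimension]\label{thm-stab}
Let $0<\alpha<\alpha_0$ and $\bW_0=\bW(\cdot,0)$. There are $r,\delta>0$ and a
splitting $X^2=X_s\oplus X_u$ into closed subspaces, with $\dim X_u<\infty$,
such that the following holds. For $|\gamma|\le r$ there is a Lipschitz map
$g_\gamma$ from the ball of radius $r$ in $X_s$ to $X_u$ for which the solution
of \eqref{MB} with data $\bW_0+\zeta+g_\gamma(\zeta)$ exists on $[0,1)$ and
satisfies
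\begin{equation}\label{stab-est}
\big\|\tau^{2/3}\bu(\tau^{1/3}\cdot,t)-\bW(\cdot,\theta)\big\|_{X^2}
\lesssim(\|\zeta\|_{X^2}+|\gamma|)\,\tau^\delta.
\end{equation}
\end{theorem}

We describe informally the mechanism behind Theorem \ref{thm-dss}. Where $u>0$,
a $v$-wave of wavenumber $\sqrt{u/3\alpha}$ has zero group velocity. If $u$
decreases in $x$, such a wave is trapped in a thin layer at the boundary, like a
whispering gallery mode. The Neumann condition amplifies it at a rate
proportional to the slope of $u$. In turn, integrating the $u$-equation across
the layer shows that this slope equals $-\int v^2dx$ just outside it. Hence
$\int v^2dx$ obeys a Riccati type law and behaves like $K/\tau$. In the
variables \eqref{ss-var} the growth rate of the trapped wave is
$\frac23(K-\frac76)$ to leading order, and this selects $K=\frac76$.

\vskip0.05in
For the Cauchy problem of the MB system we refer to Oh \cite{oh}, Yang and Zhang
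\cite{yz}, and Yang \cite{y}. Global results for the KdV Dirichlet problem are
in Bona, Sun and Zhang \cite{bsz}. Pokhozhaev \cite{po} and Yushkov \cite{yu}
used the nonlinear capacity method to give sufficient conditions for the absence
of global solutions in certain problems for KdV and for systems of Boussinesq
type. Cavalcante and Corcho \cite{cc} proved an alternative between finite time
blow-up and growth of weighted norms for the Schr\"odinger-KdV system on the
left half-line. We know of no earlier blow-up result for \eqref{MB}. Discretely
self-similar blow-up was found for other equations, by different methods, by Tao
\cite{tao} and by Glogi\'c, Hilditch and Wallauch \cite{ghw}.

Several of our tools are classical. The weighted energy identities are those of
Kato \cite{kato}. The layer is governed by a half-line version of the
one-dimensional Schr\"odinger-Newton equation, for which variational and
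Wronskian arguments appear in \cite{cs,csv}. Theorem \ref{thm-stab} comes from
the Lyapunov-Perron method applied to a renormalization map, in the spirit of
\cite{bk,crs}. Theorem \ref{thm-kdv} uses the backward compactness method of
Merle \cite{merle} and Martel \cite{martel}.

\vskip0.05in\noindent
{\it Organization.} Section \ref{sec:lin} proves Theorem \ref{thm-lin}, and
Section \ref{sec:ss} contains the linear estimates needed for the profile.
Section \ref{sec:blow} deduces Theorems \ref{thm-stab} and \ref{thm-main} from
Theorem \ref{thm-dss}. Section \ref{sec:layer} solves the limiting layer
problem, and Section \ref{sec:dss} proves Theorem \ref{thm-dss}. Section
\ref{sec:kdv}, which is independent of the others, proves Theorem \ref{thm-kdv}.

\section{Linear estimates for Robin and Neumann problems -- proof of Theorem \ref{thm-lin}}
\label{sec:lin}

If $g$ is real, regular and decaying, then integration by parts gives
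\begin{equation}\label{kato}
\frac{d}{dt}\int_0^\infty\jb{x}g^2+3\beta\|g_x\|^2
=\beta\big[2gg_{xx}-g_x^2-2gg_x\big]_{x=0}
+2\int_0^\infty\jb{x}g\,(g_t+\beta g_{xxx}).
\end{equation}

\head{The estimate.}
We apply \eqref{kato} to $w$ and to $z=w_x+\gamma w$. The function $z$ vanishes
at $x=0$ and has forcing $f_x+\gamma f$, and
$\int\jb{x}zf_x=-\int(\jb{x}z)_xf$. At $x=0$ we have $w_x=-\gamma w$ and
$w_{xx}=z_x+\gamma^2w$, while $|w(0)|\lesssim\|w\|_X$. Hence
$\mathcal N=\int\jb{x}(w^2+z^2)\simeq\|w\|_X^2$ satisfies
\begin{equation}\label{gron}
\mathcal N'+\beta\|z_x\|^2+\tfrac\beta2z_x(0,t)^2
\le C\big(\mathcal N+\|f\|_N^2\big).
\end{equation}
This gives \eqref{lin-est} for regular solutions.

\head{Existence and uniqueness.}
Consider $-\beta\p_x^3$ on $X$, with the dense domain
$\{w\in X:w'''\in X,\ w'(0)+\gamma w(0)=0\}$. By the computation above, it
becomes dissipative for the norm $\mathcal N^{1/2}$ after a constant is
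subtracted. For large $\sigma$ and $f\in X$ we can solve
$\sigma w+\beta w'''=f$ in this domain. Indeed, we convolve the even extension
of $f$ with the exponentially decaying resolvent kernel on $\rr$, and add a
multiple of $e^{-(\sigma/\beta)^{1/3}x}$. By the Lumer-Phillips theorem the
operator generates a $C_0$ semigroup. Duhamel's formula gives regular solutions
for a dense set of $(w_0,f)$, and \eqref{lin-est} extends the solution operator
to all data.

If $w$ is a solution with zero data, then $\int_0^tw$ is a classical solution of
the abstract Cauchy problem with zero data. So $w=0$. This argument needs only
$w\in C([0,T];X)\cap L^2(0,T;H^2_{\rm loc}[0,\infty))$.

\head{Dependence on $\gamma$.}
Let $w,\tilde w$ be regular solutions with parameters $\gamma,\tilde\gamma$ and
the same forcing. Put $d=w-\tilde w$, $\delta=\gamma-\tilde\gamma$ and
$z=d_x+\gamma d+\delta\tilde w$. Then $d$ has zero forcing, and $z$ has forcing
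$\delta f$ and vanishes at $x=0$. At $x=0$, both $d_x$ and $d_{xx}-z_x$ are
$O(|d|+|\delta\tilde w|)$. Applying \eqref{kato} to $d$ and $z$ as in
\eqref{gron}, we get
\[
\|d\|_{C([0,T];X)}\lesssim\|w_0-\tilde w_0\|_X
+|\delta|\big(\|\tilde w_0\|_X+\|f\|_{L^2(0,T;N)}\big).
\]
By density, this completes the proof of Theorem \ref{thm-lin}. \,$\square$

\head{The nonlinear problem.}
Integrating $(|f|^2)'$ from infinity gives the first of the inequalities
\begin{equation}\label{bil}
\|\jb{x}^{1/2}f\|_{L^\infty}^2\le2\|\jb{x}^{1/2}f\|\,\|\jb{x}^{1/2}f'\|,
\qquad
\|(fg)'\|_N\lesssim\|f\|_X\|g\|_X,
\end{equation}
and the second follows from it. Let $Q$ be the symmetric bilinear map with
$Q(\bu,\bu)=(v^2,uv)$, and let $S_\gamma=(S_{1,\gamma_1},S_{\alpha,\gamma_2})$.
Then \eqref{MB} is equivalent to $\bu=S_\gamma[\bu_0;-Q(\bu,\bu)_x]$. By
\eqref{lin-est}, \eqref{bil} and the contraction principle, it has a unique
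local solution for each $\bu_0\in X^2$.

Suppose that $\bu_0\in C_c^\infty[0,\infty)^2$ satisfies \eqref{MB-bc}, and let
$\mathbf p_0$ be the value of $\bu_t$ at $t=0$ given by the equations. We solve
\[
\mathbf p=S_\gamma[\mathbf p_0;-2Q(\bu,\mathbf p)_x],\qquad
\bu=\bu_0+\int_0^t\mathbf p,
\]
by contraction. Integration in $t$ shows that this $\bu$ is the solution of
\eqref{MB}. Given $\bu$, the equation for $\mathbf p$ is linear, so $\mathbf p$
exists as long as $\bu$ does. Thus $\bu\in C^1_tX^2$, and the equations give
first $\bu\in C_tH^3$ and then $\bu\in C_tH^4$.

\section{Linear estimates in self-similar variables}
\label{sec:ss}

\subsection{The profile operator}
For $0<h\le1$, $\Lambda\in\rr$ and a real Lipschitz function $b$, let
\[
\cL_{h,b,\Lambda}W\doteq h^2W'''+(bW)'+\tfrac y3W'+(\tfrac23-i\Lambda)W,
\qquad \cL_\Lambda\doteq\cL_{1,0,\Lambda}.
\]
We work in the space $Z\subset X$ defined by any of the norms
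\[
\|W\|_{Z_h}\doteq\|\jb{y}W\|+h\|\jb{y}^{1/2}W'\|,
\qquad\|\cdot\|_Z\doteq\|\cdot\|_{Z_1}.
\]

\begin{lemma}\label{lem-outer}
Assume that
\begin{equation}\label{b-hyp}
|b|+|b'|\le C_0\ \text{ and }\ b'\le\tfrac1{12}\ \text{ on }(0,\infty),
\qquad b'\ge-\tfrac1{12}\ \text{ on }(C_0,\infty).
\end{equation}
For $f\in N$ there is a unique $W=\mathcal G_{h,b,\Lambda}f\in Z$ with
$\cL_{h,b,\Lambda}W=f$ and $\int_0^\infty W=0$. With $g(y)=\int_y^\infty f$, it
satisfies
\begin{equation}\label{outer-est}
\|W\|_{Z_h}+h|W'(0)|\lesssim\|f\|_N+h^{-1}\|g\|\lesssim h^{-1}\|f\|_N,
\end{equation}
where the constants depend only on $C_0$. The kernel of $\cL_{h,b,\Lambda}$ in
$Z$ has dimension one.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem-outer}.}
Write $\cL=\cL_{h,b,\Lambda}$ and $\rho=\jb{y}^2$. If $W\in Z$ and $\cL W\in N$,
then for any $y_0\ge0$
\begin{multline}\label{id1}
2\re\int_{y_0}^\infty\rho\overline W\cL W
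=\int_{y_0}^\infty3h^2\rho'|W'|^2
+\big[\rho(1+b')-\rho'(b+\tfrac y3)\big]|W|^2\,dy\\
+\Big[h^2\rho|W'|^2-2h^2\re\overline W(\rho W''-\rho'W')
-\big(h^2\rho''+\rho(b+\tfrac y3)\big)|W|^2\Big]_{y=y_0}.
\end{multline}
To justify this we cut off $\rho$ smoothly at $y\simeq R$. The error is bounded
by $\int_{y\simeq R}(y|W'|^2+y^2|W|^2)$, which tends to zero.

\underline{A priori estimate.}
Suppose that $\cL W=f$ and $\int_0^\infty W=0$, and put $\phi=\int_y^\infty W$.
By Hardy's inequality $\phi\in L^2$ and $\|g\|\le2\|f\|_N$. Integrating the
equation, we get
\begin{equation}\label{phi-eq}
h^2\phi'''+(b+\tfrac y3)\phi'+(\tfrac13-i\Lambda)\phi=g,\qquad\phi(0)=0.
\end{equation}
There is no constant of integration, since each term is in $H^{-1}(0,\infty)$.
We multiply by $2\rho_0\overline\phi$, where $\rho_0=M-e^{-y}$, and integrate as
before:
\[
h^2\rho_0(0)|W(0)|^2+\int_0^\infty3h^2e^{-y}|W|^2
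+\big[\rho_0(\tfrac13-b')-e^{-y}(b+\tfrac y3+h^2)\big]|\phi|^2\,dy
=2\re\int_0^\infty\rho_0g\overline\phi.
\]
For large $M=M(C_0)$ the bracket is at least $1$. Therefore
\begin{equation}\label{low}
|W(0)|+\|e^{-y/2}W\|\lesssim h^{-1}\|g\|.
\end{equation}
Next we use \eqref{id1} with $y_0=0$. By \eqref{b-hyp}, the bracket in its
integral is at least $\rho/8$ for $y\ge y_1=y_1(C_0)$. The part $y\le y_1$ is
controlled by \eqref{low}. From \eqref{phi-eq} we have
$h^2W''(0)=-b(0)W(0)-g(0)$, and $|g(0)|\le\|f\|_N$. So the boundary term is at
least $\frac12h^2|W'(0)|^2-C(|W(0)|^2+\|f\|_N^2)$. This proves \eqref{outer-est}
and uniqueness.

\underline{Existence.}
By \eqref{id1}, $\re\int\rho\overline\psi\cL\psi\gtrsim\|\psi\|_{Z_h}^2$ for
$\psi\in C_c^\infty(y_1,\infty)$. Lions' form of the Lax-Milgram theorem
\cite[Ch.~III.2]{sh} requires coercivity only on test functions. It gives a
solution of $\cL W=f$ on $(y_1,\infty)$ with $W(y_1)=0$ and finite $Z$ norm.
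Correcting a bump function in this way, we also get a homogeneous solution with
value $1$ at $y_1$. We continue both to $[0,y_1]$ by solving the ODE. By
uniqueness the homogeneous solution has nonzero integral, and it spans the
kernel. Subtracting a multiple of it gives $\int_0^\infty W=0$. \,$\square$

\begin{lemma}\label{lem-neu}
Let $\Lambda=0$, or let $|\Lambda|$ be sufficiently large. For $f\in N$ there is
a unique $W\in Z$ with $\cL_\Lambda W=f$ and $W'(0)=0$. It satisfies
$\|W\|_Z\lesssim\|f\|_N$ uniformly in $\Lambda$. If $\Lambda=0$, then also
$\|W'\|_{L^\infty}\lesssim\|f\|_N$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem-neu}.}
By Lemma \ref{lem-outer}, the first two claims follow once we find a nonzero
$\Phi_\Lambda$ in the kernel with
$\|\Phi_\Lambda\|_Z\lesssim|\Phi_\Lambda'(0)|$. For $\Lambda=0$ we take $\Phi$
from \eqref{Phi}. Indeed $\Phi^{(j)}=O(\jb{y}^{-2-j})$ and
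$\cL_0\Phi=\int_0^\infty\p_\eta(\eta^2e^{-\eta y-\eta^3})d\eta=0$. For large
$|\Lambda|$ let $\lambda^3=i\Lambda$ with $\re\lambda<0$. Then
$\|\cL_\Lambda e^{\lambda y}\|_N\lesssim|\lambda|^{-1/2}$. Hence
$\Phi_\Lambda=e^{\lambda y}-\mathcal G_{1,0,\Lambda}\cL_\Lambda e^{\lambda y}$
has $\Phi_\Lambda'(0)=\lambda+o(1)$ and
$\|\Phi_\Lambda\|_Z\lesssim|\lambda|^{1/2}$.

If $\Lambda=0$, then $W'''=f-\frac23W-\frac y3W'$. On $I=[y,y+\ell]$, with
$\ell=\jb{y}^{-1/2}$, this gives
\[
\sup_I|W'|\lesssim\ell^{-1/2}\|W'\|_{L^2(I)}+\ell^{3/2}\|W'''\|_{L^2(I)}
\lesssim\|W\|_Z+\|f\|.\qquad\square
\]

\subsection{Constant coefficients}
In the layer we use a variable $Y\ge0$ and the norms
\[
[g]_j\doteq\|e^Yg\|_{H^j(0,\infty)},\qquad[g]_\infty\doteq\|e^Yg\|_{L^\infty}.
\]
Two right inverses of $\p_Y-\lambda$ are
\[
J_\lambda g=-\int_Y^\infty e^{\lambda(Y-Y')}g(Y')\,dY'
\quad(\re\lambda\ge-\tfrac12),
\qquad
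I_\lambda g=\int_0^Ye^{\lambda(Y-Y')}g(Y')\,dY'\quad(\re\lambda<0).
\]
Let $\mathcal J$ be $J_\lambda$, or $I_\lambda$ with $\re\lambda\le-2$. Young's
inequality and one integration by parts give, for $\eta\in\rr$,
\begin{equation}\label{J-est}
[\mathcal Jg]_0+[\mathcal Jg]_\infty\lesssim[g]_0,
\qquad
[\mathcal J(e^{i\eta Y}g)]_0+[\mathcal J(e^{i\eta Y}g)]_\infty
\lesssim\frac{[g]_1}{|\lambda-i\eta|}.
\end{equation}

\begin{lemma}\label{lem-cc}
Let $p$ be a monic cubic whose roots satisfy
$|\lambda_j|\simeq|\lambda_i-\lambda_j|\simeq m$ $(i\ne j)$,
$\re\lambda_1,\re\lambda_2\ge-\frac12$ and $-\re\lambda_3\simeq m$. Let
$[g]_1<\infty$ and $d\in\cc$. Put $z_1=J_{\lambda_1}g$, $z_2=J_{\lambda_2}g$,
$z_3=I_{\lambda_3}g$ and
\[
w=\mathcal S_p[g,d]\doteq\sum_{j=1}^3\frac{\lambda_j}{p'(\lambda_j)}z_j
+Ce^{\lambda_3Y},
\]
where $C$ is chosen so that $w'(0)=d$. Then $p(\p_Y)w=g'$ and
\begin{equation}\label{cc-est}
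m|w|+|w'|\lesssim\sum_j|z_j|+\big(|d|+|z_1(0)|+|z_2(0)|\big)e^{Y\re\lambda_3}.
\end{equation}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem-cc}.}
The Lagrange formula
$\sum_j\frac{\lambda_j}{p'(\lambda_j)}\frac{p(\lambda)}{\lambda-\lambda_j}
=\lambda$ gives the equation. It also gives $\sum_j\lambda_j/p'(\lambda_j)=0$.
So $w'=\sum_j\lambda_j^2z_j/p'(\lambda_j)+C\lambda_3e^{\lambda_3Y}$, and
\eqref{cc-est} follows. \,$\square$

\section{Proof of blow-up for the Majda-Biello system}
\label{sec:blow}

In this section we assume Theorem \ref{thm-dss}. Constants may depend on
$\alpha$.

\head{Proof of Theorem \ref{thm-stab}.}
For $0<\lambda<1$ let $D_\lambda f(x)=\lambda^2f(\lambda x)$. A change of
variables gives $\|D_\lambda f\|_X\le\lambda\|f\|_X$. If $\bu$ solves \eqref{MB}
with parameter $\gamma$, then $\lambda^2\bu(\lambda x,t_0+\lambda^3t)$ solves it
with parameter $\lambda\gamma$. We choose
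\[
\lambda=e^{-2\pi l/(3\Omega)},\qquad t_1=1-\lambda^3,
\]
with the integer $l$ so large that $\lambda\le\frac12$ and that the operator
$M_0\bw=D_\lambda S_0[\bw;0](t_1)$ has norm at most $\frac12$ on $X^2$. This is
possible because \eqref{lin-est} is uniform for $T\le1$. By periodicity,
$D_\lambda\bu^\star(t_1)=\bW_0$.

\underline{The renormalization map.}
The function $\bu^\star+\bh$ solves \eqref{MB} on $[0,t_1]$ with data
$\bW_0+\bw$ if and only if
\[
\bh=S_\gamma\big[\bw;-2Q(\bu^\star,\bh)_x-Q(\bh,\bh)_x\big]
+(S_\gamma-S_0)\big[\bW_0;-Q(\bu^\star,\bu^\star)_x\big].
\]
The operator $\mathcal V\bh=S_0[0;2Q(\bu^\star,\bh)_x]$ satisfies
$\|\mathcal V\bh(t)\|_{X^2}^2\lesssim\int_0^t\|\bh\|_{X^2}^2$. So $I+\mathcal V$
is invertible on $C([0,t_1];X^2)$. By Theorem \ref{thm-lin}, \eqref{bil} and
contraction, for small $(\bw,\gamma)$ there is a solution $\bh$ of size
$O(\|\bw\|_{X^2}+|\gamma|)$. Let $\bh_1=(I+\mathcal V)^{-1}S_0[\bw;0]$ and
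$M\bw=D_\lambda\bh_1(t_1)$. Then
$D_\lambda\bh(t_1)=M\bw+\mathcal N(\bw,\gamma)$, where
\begin{equation}\label{N-est}
\begin{gathered}
\|\mathcal N(0,\gamma)\|_{X^2}\lesssim|\gamma|,\\
\|\mathcal N(\bw,\gamma)-\mathcal N(\tilde\bw,\gamma)\|_{X^2}\lesssim
\big(\|\bw\|_{X^2}+\|\tilde\bw\|_{X^2}+|\gamma|\big)\|\bw-\tilde\bw\|_{X^2}.
\end{gathered}
\end{equation}

\underline{$M-M_0$ is compact.}
For bounded $\bw$, the function $\bh_1$ is bounded in $L^2_tH^2$ and $\p_t\bh_1$
is bounded in $L^2_tH^{-1}$. By the Aubin-Lions lemma, $\bw\mapsto\bh_1$ is
compact into $L^2_tH^1(0,R)$ for every $R$. On $[0,t_1]$, $\bu^\star$ is the
limit in $C_tX^2$ of its smooth spatial cutoffs. By \eqref{bil}, the map
$\bw\mapsto Q(\bu^\star,\bh_1)_x$ into $L^2_tN^2$ is therefore a norm limit of
compact operators. Since $(M-M_0)\bw=-D_\lambda\mathcal V\bh_1(t_1)$, the claim
follows.

\underline{The stable graph.}
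Consequently, the spectrum of $M$ in $|z|>\frac12$ consists of isolated
eigenvalues of finite multiplicity. Choose $\varkappa\in(\frac12,1)$ such that
the circle $|z|=\varkappa$ contains none of them. Let $\Pi_s,\Pi_u$ be the
spectral projections for its inside and outside. They are real, and we call
their ranges $X_s,X_u$. Then $\dim X_u<\infty$. For $\zeta\in X_s$ consider
\[
\bw_j=M^j\zeta+\sum_{i=0}^{j-1}M^{j-1-i}\Pi_s\mathcal N(\bw_i,\lambda^i\gamma)
-\sum_{i=j}^\infty M^{j-1-i}\Pi_u\mathcal N(\bw_i,\lambda^i\gamma),
\qquad j\ge0.
\]
If $\|\zeta\|_{X^2},|\gamma|\le r$ with $r$ small, then by \eqref{N-est} and
$\lambda<\varkappa$ the right side is a contraction on a ball
$\sup_j\varkappa^{-j}\|\bw_j\|_{X^2}\le C(\|\zeta\|_{X^2}+|\gamma|)$. The fixed
point is Lipschitz in $\zeta$. It satisfies $\Pi_s\bw_0=\zeta$ and
$\bw_{j+1}=M\bw_j+\mathcal N(\bw_j,\lambda^j\gamma)$. We set
$g_\gamma(\zeta)=\Pi_u\bw_0$.

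Let $\bu_j$ be the solution on $[0,t_1]$ with data $\bW_0+\bw_j$ and parameter
$\lambda^j\gamma$. With $t_j=1-\lambda^{3j}$, the functions
$\lambda^{-2j}\bu_j(\lambda^{-j}x,\lambda^{-3j}(t-t_j))$, $t_j\le t\le t_{j+1}$,
join to a solution of \eqref{MB} on $[0,1)$. Since
$\bu_j-\bu^\star=O(\varkappa^j(\|\zeta\|_{X^2}+|\gamma|))$ in $C([0,t_1];X^2)$,
we get \eqref{stab-est} with $\lambda^{3\delta}=\varkappa$. \,$\square$

\head{Proof of Theorem \ref{thm-main}.}
By scaling we may assume that $T=1$ and $|\gamma|\le r$. The pairs in
$C_c^\infty[0,\infty)^2$ that satisfy \eqref{MB-bc} form a dense subspace
$\mathcal D$ of $X^2$. Choose $\mathbf d\in\mathcal D$ near $\bW_0$, and a
linear map $\iota:X_u\to\mathcal D$ near the inclusion. Then
$\mathbf e(\eta)=\mathbf d-\bW_0+\iota\eta-\eta$ is uniformly small on the
closed unit ball of $X_u$ centered at $g_\gamma(0)$. So
$\eta\mapsto g_\gamma(\Pi_s\mathbf e(\eta))-\Pi_u\mathbf e(\eta)$ maps that ball
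to itself, and it has a fixed point by Brouwer's theorem. For this $\eta$, with
$\zeta=\Pi_s\mathbf e(\eta)$, we have
\[
\bu_0\doteq\mathbf d+\iota\eta=\bW_0+\zeta+g_\gamma(\zeta)\in\mathcal D.
\]
The regularity of the solution was shown in Section \ref{sec:lin}, and
\eqref{rate} follows from \eqref{stab-est} and \eqref{dss-est}. If $\gamma=0$,
then the data $T^{-2/3}\bu_0(T^{-1/3}x)$ blow up at time $T$. Their $H^k$ norm
is $O(T^{-1/2})$ as $T\to\infty$. \,$\square$

\section{The boundary layer}
\label{sec:layer}

Let $\mathcal H$ be the space of complex functions with norm
$\|A\|_{\mathcal H}=[A]_2+[YA]_0$. For $A\in\mathcal H$ define $q_A$ by
\[
q_A''=-2|A|^2,\qquad q_A(0)=0,\qquad q_A'(0)=\tfrac13.
\]
To leading order, the envelope of the trapped wave solves
\begin{equation}\label{layer}
3A''+(q_A-\mu)A=0,\qquad A(0)=0,\qquad2\int_0^\infty|A|^2=K.
\end{equation}
Given a real solution $(A_K,\mu_K)$, we write $q_K=q_{A_K}$ and
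\[
H_K\doteq3\p_Y^2+q_K-\mu_K,\qquad
\dot q[a](Y)\doteq-4\int_0^Y(Y-Y')\,(A_K\re a)(Y')\,dY'.
\]

\begin{lemma}\label{lem-layer}
There is $0<\kappa\le\frac1{10}$ such that for $|K-\frac76|\le\kappa$ problem
\eqref{layer} has a real solution $(A_K,\mu_K)\in\mathcal H\times\rr$, depending
smoothly on $K$, with
\begin{equation}\label{pressure}
12A_K'(0)^2=K(K-\tfrac23).
\end{equation}
The real-linear map
\[
\mathcal T_K(a,e)\doteq\Big(H_Ka+(\dot q[a]-e)A_K,\ \ a(0),\ \
\int_0^\infty A_Ka\Big)
\]
is an isomorphism from $\mathcal H\times\cc$ onto
$\{f:[f]_0<\infty\}\times\cc^2$, uniformly in $K$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem-layer}.}
For a real solution, the quantity
\begin{equation}\label{first-int}
3A'^2+(q_A-\mu)A^2+\tfrac14q_A'^2
\end{equation}
is constant. Since $q_A'(\infty)=\frac13-K$, this gives \eqref{pressure}.

\underline{Existence for $K=\frac76$.}
We minimize
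\[
3\int A'^2+\frac14\int YA^2+\frac12\iint|Y-Y'|A(Y)^2A(Y')^2
\]
over real $A\in H_0^1(0,\infty)$ with $\int A^2=\frac7{12}$. The first two terms
make minimizing sequences precompact in $L^2$, and all three terms are lower
semicontinuous. So there is a minimizer $A\ge0$. Its Euler-Lagrange equation is
$3A''+qA=0$, with $q=-\frac Y4-\int|Y-Y'|A^2dY'+{\rm const}$. Here $q''=-2A^2$
and $q'(0)=-\frac14+\frac7{12}=\frac13$, so \eqref{layer} holds. By ODE
uniqueness, $A'(0)>0$ and $A>0$ on $(0,\infty)$. Since $q'\to-\frac56$, $A$ and
its derivatives decay faster than any exponential.

\underline{Invertibility for $K=\frac76$.}
The Dirichlet Airy operator $3\p_Y^2-\frac56Y$ has compact resolvent and domain
$\{a\in H^2\cap H_0^1:Ya\in L^2\}$. The operator $e^YH_Ke^{-Y}$ is a relatively
compact perturbation of it, and $a\mapsto\dot q[a]A$ is compact. So
$\mathcal T_K$ is Fredholm of index zero. Let $\mathcal T_K(a,e)=0$.

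The imaginary part reads $H_K\im a=(\im e)A$. Pairing with $A$ gives $\im e=0$.
Then $\im a$ is a multiple of $A$, and it vanishes by orthogonality.

For the real part, the linearization of \eqref{first-int}, namely
\[
6A'a'+(\dot q[a]-e)A^2+2(q_K-\mu_K)Aa+\tfrac12q_K'\,\dot q[a]',
\]
is constant. It vanishes at infinity because $\int Aa=0$. Hence $a'(0)=0$. If
$e=0$, then $a=0$ by ODE uniqueness. Otherwise we may assume that $e>0$. Then
$a\sim eA'(0)Y^3/18$ is positive for small $Y$, and
\[
3(a'A-aA')'=(e-\dot q[a])A^2.
\]
As long as $a>0$ we have $\dot q[a]\le0$, so that $a'A-aA'$ is positive and
increasing. In particular $a/A$ increases, and $a$ stays positive for all $Y$.
Then $a'A-aA'$ cannot tend to zero, which contradicts $a\in\mathcal H$.

Thus $\mathcal T_{7/6}$ is invertible. The implicit function theorem, applied to
\eqref{layer} for real $(A,\mu)$, gives the family $(A_K,\mu_K)$. Invertibility
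persists for $K$ near $\frac76$. \,$\square$

\section{Construction of the singular solution -- proof of Theorem \ref{thm-dss}}
\label{sec:dss}

We write
\[
\alpha=\ve^6,\qquad h=\ve^3,\qquad Y=y/\ve^2,\qquad L=(\log\ve)^2.
\]
Let $\chi(Y)=\chi_0(Y/L)$, where $\chi_0$ is smooth, equal to $1$ on $[0,1]$ and
to $0$ on $[2,\infty)$. We look for
\[
U=\sum_{n\ \rm even}U_n(y)e^{-in\theta},\qquad
V=\sum_{n\ \rm odd}V_n(y)e^{-in\theta}.
\]
In every sequence below, the entry with index $-n$ is the conjugate of the entry
with index $n$, and $(fg)_n=\sum_jf_jg_{n-j}$. We use freely that
$\sum_j\jb{j}^{-2}\jb{n-j}^{-2}\lesssim\jb{n}^{-2}$. In the variables
\eqref{ss-var} the Neumann problem becomes
\begin{align}
\cL_{n\Omega}U_n+(V^2)_n'&=0,&U_n'(0)&=0,\label{U-eq}\\
\cL_{h,0,n\Omega}V_n+(UV)_n'&=0,&V_n'(0)&=0.\label{V-eq}
\end{align}

\subsection{The unknowns}
Let $\mathcal B$ be the set of all $\big(K,k,a,e,(B_n)_{n\ge3},(R_n)_{n\ge1}\big)$,
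with $n$ odd, such that
\begin{gather*}
|K-\tfrac76|\le\kappa,\qquad\tfrac12\le k\le1,\qquad
\|a\|_{\mathcal H}+|e|\le\ve^{3/4},\\
[B_n]_0+\ve[B_n']_0\le\ve^{5/2}n^{-2},\qquad\|R_n\|_{Z_h}\le\ve^{20}n^{-2}.
\end{gather*}
With a point of $\mathcal B$ we associate
\begin{equation}\label{ansatz}
\begin{gathered}
A=A_K+a,\qquad\mu=\mu_K+e,\qquad\xi=k/\ve,\qquad\Omega=2\xi^3+\xi\re\mu,\\
B_1=e^{i\xi Y}A,\qquad V_n(y)=\ve^{-1}B_n(Y)+R_n(y).
\end{gathered}
\end{equation}
We define $U_n\in Z$ by \eqref{U-eq} and Lemma \ref{lem-neu}, and we set
\[
q_0(Y)=\ve^{-2}\big[U_0(y)-U_0(0)\big]+\tfrac Y3,
\qquad q_n(Y)=\ve^{-2}U_n(y)\quad(n\ne0).
\]
From now on $\ve$ is small. All constants are independent of $\ve$, of $n$ and
of the point of $\mathcal B$. Derivatives and norms of a function refer to its
own variable, $y$ or $Y$.

\subsection{Estimates for the $u$-equation}

\begin{lemma}\label{lem-U}
The function $U_0$ is real and satisfies \eqref{b-hyp} with a fixed $C_0$.
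Moreover,
\begin{equation}\label{U0-est}
\|U_0-K\Phi\|_{L^\infty}\lesssim\ve^{3/4},\qquad
|q_0'-q_A'|\lesssim\ve^2\jb{Y},
\end{equation}
and for $n\ne0$
\begin{gather}
\|q_n\|_{L^\infty}\lesssim\ve^{3/2}n^{-2},\qquad\|q_n'\|\lesssim\ve n^{-2},
\label{qn-est}\\
\|\jb{y}^{1/2}U_n\|_{L^\infty}\lesssim\ve^{7/2}n^{-2},\qquad
\|U_n\|_X\lesssim\ve^2n^{-2}.\label{Un-est}
\end{gather}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem-U}.}
Let $G_n=(B^2)_n$. The two terms of $V_n$ have $X$ norms $O(\ve^{-3}n^{-2})$ and
$O(\ve^{17}n^{-2})$. By \eqref{bil},
\begin{equation}\label{V2}
\big\|(V^2)_n'-\ve^{-4}G_n'(y/\ve^2)\big\|_N\lesssim\ve^{14}\jb{n}^{-2}.
\end{equation}
For $|n|\ge3$ we have $[B_n]_\infty\lesssim\ve^2n^{-2}$. Hence
\begin{equation}\label{G-est}
[G_0-2|A|^2]_0\lesssim\ve^{9/2},\qquad
[G_n-\delta_{n2}B_1^2]_0\lesssim\ve^{5/2}n^{-2}\quad(n\ge2).
\end{equation}
Also, for any function $w(Y)$,
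\begin{equation}\label{resc}
\cL_{n\Omega}\big[\ve^2w(y/\ve^2)\big]
=\ve^{-4}(w'''-i\nu^3w)+\ve^2(\tfrac Y3w'+\tfrac23w),
\qquad\nu^3\doteq n\Omega\ve^6.
\end{equation}

\underline{The mean.}
Let $w=-J_0^2G_0$ and $K_0=w'(0)=\int_0^\infty G_0=K+O(\ve^{3/4})$. By
\eqref{V2} and \eqref{resc}, the function $\ve^2w(y/\ve^2)+K_0\Phi(y)$ satisfies
the Neumann condition, and it solves \eqref{U-eq} up to $O(\ve^3)$ in $N$. By
Lemma \ref{lem-neu} it differs from $U_0$ by $O(\ve^3)$ in $W^{1,\infty}$. This
gives the first bound in \eqref{U0-est}, and
\[
U_0'(y)=\int_Y^\infty G_0+K_0\Phi'(y)+O(\ve^3)
=-\int_0^YG_0+K_0\big(1+\Phi'(y)\big)+O(\ve^3).
\]
The last expression and \eqref{G-est} give the second bound in \eqref{U0-est}.
Since $G_0\ge0$, it also gives $U_0'\le C\ve$ for $y\le\ve$. For $y\ge\ve$ we
have $U_0'=K_0\Phi'+O(\ve^3)$. As $\Phi'<0$ and $\Phi'(\infty)=0$, condition
\eqref{b-hyp} follows.

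\underline{The modes $n\ge2$.}
Let $H=J_0^2(e^{2i\xi Y}A^2)$, so that $H''=B_1^2$. Integrating by parts and
using \eqref{J-est}, we get
\[
[H]_0+[H]_\infty\lesssim\ve^2,\qquad[H']_\infty\lesssim\ve,\qquad
|H'(0)|\lesssim\ve^{5/2}.
\]
For the last bound we split $A^2$. The smooth function $A_K^2$ has a double zero
at $Y=0$ and contributes $O(\ve^3)$. The rest contributes
$O(\ve|a(0)|^2+\ve^2[A^2-A_K^2]_2)=O(\ve^{5/2})$.

The cubic $p(\lambda)=\lambda^3-i\nu^3$ has the roots $\nu e^{i\pi/6}$, $-i\nu$,
$\nu e^{5i\pi/6}$. So Lemma \ref{lem-cc} applies with $m=\nu\gtrsim\ve$. For
some $c>0$ it bounds $\ve|\mathcal S_p[g,d]|+|\mathcal S_p[g,d]'|$ by
$C([g]_0+|d|)e^{-c\ve Y}$. We set
\[
w=\mathcal S_p\big[\delta_{n2}B_1^2-G_n,\,0\big]
+\delta_{n2}\Big(\mathcal S_p\big[-i\nu^3J_0H,\,H'(0)\big]-H\Big).
\]
Then $w'''-i\nu^3w=-G_n'$ and $w'(0)=0$. By \eqref{G-est},
\[
n^2|w|\lesssim\ve^{3/2}e^{-c\ve Y},\qquad
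n^2|w'|\lesssim\ve e^{-Y}+\ve^{5/2}e^{-c\ve Y}.
\]
So the last term of \eqref{resc}, as a function of $y$, has $N$ norm
$O(\ve^4n^{-2})$. By \eqref{V2} and Lemma \ref{lem-neu},
$\|U_n-\ve^2w(y/\ve^2)\|_Z\lesssim\ve^4n^{-2}$. Together with the bounds on $w$,
this gives \eqref{qn-est} and \eqref{Un-est}. \,$\square$

\subsection{The iteration map}
If $U_0(0)=3k^2$, then \eqref{ansatz} turns the left side of \eqref{V-eq} into
\begin{equation}\label{V-split}
\ve^{-1}\big[p_n(\p_Y)B_n+(qB)_n'\big]
+\cL_{h,U_0,n\Omega}R_n+\sum_{j\ne0}(U_jR_{n-j})',
\end{equation}
where $p_n(\lambda)\doteq\lambda^3+3\xi^2\lambda+\frac13-in\Omega$. The boundary
condition becomes $B_n'(0)=-hR_n'(0)$.

The first harmonic is special, because
$p_1(\lambda)=(\lambda-i\xi)^2(\lambda+2i\xi)+\frac13-i\xi\re\mu$. Put
\[
F\doteq e^{-i\xi Y}\chi\,(qB)_1,\qquad J\doteq J_{-3i\xi},\qquad
\mathcal E\doteq F-\chi q_AA+J(2F+\mu A)'.
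\]
If $\xi\im\mu=\frac13$, then
\begin{equation}\label{factor}
\begin{aligned}
3e^{-i\xi Y}\big[p_1(\p_Y)B_1+(\chi\,(qB)_1)'\big]
&=3(\p_Y+3i\xi)A''+3(\p_Y+i\xi)F-3i\xi\mu A\\
&=(\p_Y+3i\xi)\big[3A''+(\chi q_A-\mu)A+\mathcal E\big].
\end{aligned}
\end{equation}
We shall therefore solve
\begin{equation}\label{A-eq}
3A''+(q_A-\mu)A+\mathcal E=0,
\end{equation}
and $p_n(\p_Y)B_n+(\chi\,(qB)_n)'=0$ for $n\ge3$. What then remains in the
bracket of \eqref{V-split} is
\[
r_n\doteq\big((1-\chi)(qB)_n\big)'
-\tfrac13\delta_{n1}e^{i\xi Y}(\p_Y+3i\xi)\big[(1-\chi)q_AA\big],
\]
and this is passed to the equation for $R_n$. The left side of \eqref{A-eq}
equals $H_Ka+(\dot q[a]-e)A_K+\mathcal Q+\mathcal E$, where
\[
\mathcal Q\doteq(q_A-q_K-e)a+(q_A-q_K-\dot q[a])A_K.
\]

Now we define a map on all of $\mathcal B$, marking the new values by a star:
\begin{subequations}\label{map}
\begin{align}
R_n^*&=-\mathcal G_{h,U_0,n\Omega}
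\Big[\sum_{j\ne0}(U_jR_{n-j})'+\ve^{-1}r_n(y/\ve^2)\Big],\qquad n\ge1,\\
B_n^*&=\mathcal S_{p_n}\big[-\chi\,(qB)_n,\ -h(R_n^*)'(0)\big],\qquad n\ge3,\\
(a^*,e^*)&=\mathcal T_K^{-1}\Big(-\mathcal Q-\mathcal E,\ \
\tfrac i\xi\big[A'(0)+h(R_1^*)'(0)\big],\ \ 0\Big),\label{map-a}\\
k^*&=\sqrt{U_0(0)/3},\\
K^*&=\text{the point of }[\tfrac76-\kappa,\tfrac76+\kappa]
\text{ nearest to }K-(\xi\im\mu-\tfrac13).\label{map-K}
\end{align}
\end{subequations}

\begin{lemma}\label{lem-fix}
For small $\ve$ the map \eqref{map} sends $\mathcal B$ into itself and has a
fixed point.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem-fix}.}
By \eqref{U0-est}, $U_0(0)=K\Gamma(\frac23)+o(1)$. As
$\Gamma(\frac23)=1.35\ldots$, we have $k^*\in[\frac12,1]$.

\underline{Estimate for $R_n^*$.}
By \eqref{bil},
$\|\jb{y}^{1/2}R\|_{L^\infty}\lesssim h^{-1/2}\|R\|_{Z_h}$. So \eqref{Un-est}
gives, for $j\ne0$,
\[
\|(U_jR)'\|_N+h^{-1}\|U_jR\|
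\lesssim\big(\ve^2h^{-1/2}+\ve^{7/2}h^{-1}\big)j^{-2}\|R\|_{Z_h}
\lesssim\ve^{1/2}j^{-2}\|R\|_{Z_h}.
\]
Since $q_0'$ and $q_A'$ are bounded, \eqref{qn-est} gives
$[\jb{Y}^{-1}r_n]_0\lesssim\ve^{-1}n^{-2}$. Also, $r_n$ is supported in
$Y\ge L$, and $e^{-L/2}$ is smaller than every power of $\ve$. Hence
\eqref{outer-est} gives
\begin{equation}\label{R-est}
\|R_n^*\|_{Z_h}+h|(R_n^*)'(0)|\lesssim\ve^{20+1/2}n^{-2}.
\end{equation}

\underline{Estimate for $B_n^*$.}
We have
\[
p_n(i\xi z)=-i\xi^3\Big(z^3-3z+\frac{n\Omega}{\xi^3}+\frac{i}{3\xi^3}\Big),
\qquad5\le\frac{n\Omega}{\xi^3}\simeq n.
\]
Without its last term, this cubic in $z$ has the roots $-d$ and
$\frac d2\pm\frac i2\sqrt{3(d^2-4)}$, where $d^3-3d=n\Omega/\xi^3$. Here $d>2.2$
and $d\simeq n^{1/3}$. The last term moves the roots $\lambda_j=i\xi z_j$ by
$O(\ve^2)$. So Lemma \ref{lem-cc} applies with $m=\xi n^{1/3}$, and
$|\lambda_j\pm i\xi|\gtrsim\ve^{-1}$ for all $j$. Now
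\[
\chi\,(qB)_n=e^{i\xi Y}\chi q_{n-1}A+e^{-i\xi Y}\chi q_{n+1}\overline A
+\sum_{|j|\ge3}\chi q_{n-j}B_j.
\]
By \eqref{qn-est}, the amplitudes of the first two terms are $O(\ve n^{-2})$ in
$[\cdot]_1$. The sum is $O(L\ve^{5/2}n^{-2})$ in $[\cdot]_0$. By \eqref{J-est},
the three functions $z_j$ of Lemma \ref{lem-cc} are $O(\ve^2n^{-2})$ in
$[\cdot]_0$ and $[\cdot]_\infty$. From \eqref{cc-est} and \eqref{R-est} we get
\[
[B_n^*]_0+\ve[(B_n^*)']_0\lesssim\ve^3n^{-2}.
\]

\underline{Estimate for $(a^*,e^*)$.}
We have $|q_A-q_K|\lesssim\ve^{3/4}Y$ and
$|q_A-q_K-\dot q[a]|\lesssim\ve^{3/2}Y$. So $[\mathcal Q]_0\lesssim\ve^{3/2}$.
Since $J$ commutes with $\p_Y$, we may write
\begin{equation}\label{E-split}
\mathcal E=\widetilde F+(JP+2J\widetilde F)',\qquad P\doteq(2\chi q_A+\mu)A,
\end{equation}
where
\[
\widetilde F\doteq F-\chi q_AA
=\chi(q_0-q_A)A+e^{-2i\xi Y}\chi q_2\overline A
+e^{-i\xi Y}\sum_{|j|\ge3}\chi q_{1-j}B_j.
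\]
By Lemma \ref{lem-U}, the first term is $O(\ve^2L^2)$ in $[\cdot]_1$, and the
third is $O(\ve^4)$ in $[\cdot]_0$. In the second,
$[\chi q_2\overline A]_0\lesssim\ve^{3/2}$ and
$[\chi q_2\overline A]_1\lesssim\ve$. Also $[P]_2\lesssim L$. Using
\eqref{J-est} with $\lambda=-3i\xi$ and $\eta=0$ or $\eta=-2\xi$, we obtain
\begin{equation}\label{F-est}
[\widetilde F]_0\lesssim\ve^{3/2},\qquad[J\widetilde F]_0\lesssim\ve^2,\qquad
[(JP)']_0\lesssim\ve L.
\end{equation}
Since $(J\widetilde F)'=\widetilde F-3i\xi J\widetilde F$, it follows that
$[\mathcal E]_0\lesssim\ve L$. The boundary value in \eqref{map-a} is $O(\ve)$.
Lemma \ref{lem-layer} now gives $\|a^*\|_{\mathcal H}+|e^*|\lesssim\ve L$.

Each of the three estimates improves the corresponding bound in the definition
of $\mathcal B$ by a factor $o(1)$. So $\mathcal B$ is mapped into itself.

\underline{The fixed point.}
The set $\mathcal B$ is a countable product of closed bounded convex subsets of
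separable Hilbert spaces. In the product of the weak topologies it is compact
and metrizable. Take a convergent sequence in $\mathcal B$. Then $A$, $B_n$ and
$R_n$ converge weakly and locally uniformly. The bounds by $n^{-2}$ allow us to
pass to the limit in the sums over modes.

For fixed $\ve$ and $n$, the functions $U_n$ and $R_n^*$ are bounded in $Z$,
and by their equations also in $H^3_{\rm loc}[0,\infty)$. Every weak limit point
solves the limiting linear problem, including its side condition. By the
uniqueness in Lemmas \ref{lem-neu} and \ref{lem-outer}, first $U_n$ and then
$R_n^*$ converge to their values at the limit point, weakly and in
$C^2_{\rm loc}[0,\infty)$. Next, $B_n^*$ and $(a^*,e^*)$ are the images of
weakly convergent data under bounded linear operators that depend continuously
on the scalar parameters. So they converge weakly. Thus the map is continuous,
and the Schauder-Tychonoff theorem gives a fixed point. \,$\square$

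\subsection{The growth rate}
At a fixed point we have $U_0(0)=3k^2$, and \eqref{A-eq} holds. It remains to
show that $\xi\im\mu=\frac13$.

\begin{lemma}\label{lem-growth}
At a fixed point, $\xi\im\mu-\frac13=\frac23(K-\frac76)+O(\ve^{1/2})$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem-growth}.}
We multiply \eqref{A-eq} by $A_K$ and integrate:
\[
\int A_KH_Ka+\int(q_A-q_K-e)AA_K+\int A_K\mathcal E=0.
\]
By Green's formula and \eqref{map-a}, the first term is
\[
3A_K'(0)a(0)=\frac{3i}\xi A_K'(0)^2+O(\ve^{7/4}).
\]
The imaginary part of the second term is $-\frac K2\im\mu+O(\ve^{3/2})$. For the
third we use \eqref{E-split}, \eqref{F-est}, $A_K(0)=0$ and
$3i\xi JP=P-(JP)'$. We get
\begin{align*}
\int A_K\mathcal E&=-\int A_K'\,JP+O(\ve^{3/2})\\
&=\frac i{3\xi}\int(2q_K+\mu_K)A_KA_K'+O(\ve^{3/2})
=\frac i\xi A_K'(0)^2+O(\ve^{3/2}),
\end{align*}
because $q_KA_K=\mu_KA_K-3A_K''$. Adding the imaginary parts gives
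$\frac K2\,\xi\im\mu=4A_K'(0)^2+O(\ve^{1/2})$. By \eqref{pressure} this is
$\xi\im\mu=\frac23(K-\frac23)+O(\ve^{1/2})$. \,$\square$

\head{Proof of Theorem \ref{thm-dss}.}
Take a fixed point of \eqref{map}. If $K=\frac76+\kappa$, then Lemma
\ref{lem-growth} and \eqref{map-K} give $K^*<K$ for small $\ve$, which is
impossible. The other endpoint is excluded in the same way. So $K$ is an
interior point, and $K^*=K$ forces $\xi\im\mu=\frac13$. It follows that
$K=\frac76+O(\ve^{1/2})$.

Now \eqref{V-split}, \eqref{factor} and \eqref{map} show that the differential
equations in \eqref{V-eq} hold. So do the boundary conditions, since
$B_1'(0)=i\xi a(0)+A'(0)$. Equations \eqref{U-eq} hold by definition. Moreover,
$\sum_n(\|U_n\|_X+\|V_n\|_X)<\infty$.

Each mode $\tau^{-2/3}e^{-in\theta}U_n(y)$ or $\tau^{-2/3}e^{-in\theta}V_n(y)$
solves a linear problem \eqref{lin} with $\gamma=0$. By the uniqueness proved in
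Section \ref{sec:lin}, it is the solution given by Theorem \ref{thm-lin}. By
\eqref{lin-est} and \eqref{bil}, the modes can be summed in $\mathcal X_{T'}$
for every $T'<1$. Hence $\bu^\star$ solves \eqref{MB}.

Finally, the bound for $U$ in \eqref{dss-est} follows from Lemma \ref{lem-U},
since $\ve^{1/2}=\alpha^{1/12}$. Up to $O(\ve^{3/4})$ in $L^2(dy)$ we have
$V=2\ve^{-1}A_K(Y)\cos(\xi Y-\theta)$. So $\|V\|^2=K+O(\ve^{3/4})$, which gives
the bound for $V$. \,$\square$

\section{Blow-up for the KdV Robin problem -- proof of Theorem \ref{thm-kdv}}
\label{sec:kdv}

Let $x_0=1/\gamma$ and $\tau=T-t$. The function $(x_0-x)/(2\tau)$ solves the KdV
equation with zero Robin data. We join it to zero near $x_0$, on a scale much
longer than the dispersive scale $\tau^{1/3}$. Fix
$1-\frac1p<\vartheta<\frac12$ and put
\[
m=\frac1{1+\vartheta},\qquad\sigma=3m-2>0,\qquad
\zeta=\frac{x-x_0}{\tau^{1-m}},\qquad
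u^J=\sum_{j=0}^J\tau^{j\sigma-m}W_j(\zeta).
\]
We say that $f$ has order $d$ at $\pm\infty$ if $f^{(k)}=O(|\zeta|^{d-k})$ there
for all $k$.

\head{The approximate solution.}
Define $W_0=w>0$ by $\zeta=w^{-\vartheta}-2w$. Then
\[
c\doteq(1-m)\zeta+2w=m(\vartheta w^{-\vartheta}+2w)\simeq\jb{\zeta},
\qquad cw'+mw=0.
\]
The last identity cancels the terms with the factor $\tau^{-m-1}$ in the
equation for $u^J$. At $+\infty$, $w\simeq\zeta^{-1/\vartheta}$ has order
$-1/\vartheta$. At $-\infty$, $w+\zeta/2$ has order $-\vartheta$. For $j\ge1$,
the terms with the factor $\tau^{j\sigma-m-1}$ cancel if
\[
(cW_j)'+me_jW_j=f_j\doteq-W_{j-1}'''-\sum_{i=1}^{j-1}(W_iW_{j-i})',
\qquad e_j\doteq1-\vartheta-\frac{j\sigma}m.
\]
We take
\[
W_j=-\frac{w^{e_j}}c\int_\zeta^\infty w^{-e_j}f_j.
\]
By induction, $W_j$ has order $-1/\vartheta-3j$ at $+\infty$ and order
$-\vartheta$ at $-\infty$. Indeed, at $+\infty$ the function $f_j$ has order
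$-1/\vartheta-3j$, so the integrand has order
$-1-3j-j\sigma/(m\vartheta)<-1$. At $-\infty$ the function $f_j$ has order
$-1-2\vartheta$, so
$|W_j|\lesssim|\zeta|^{e_j-1}+|\zeta|^{-1-2\vartheta}\log|\zeta|$. The bounds on
derivatives follow from the ODE.

The error $\mathcal R=u^J_t+u^J_{xxx}+((u^J)^2)_x$ is a finite sum of terms
$\tau^{j\sigma-m-1}f(\zeta)$, with $j>J$ and $f\in H^\infty(\rr)$. Let
$\bar u=\psi u^J$, where $\psi$ is smooth, equal to $1$ for $x\ge0$ and to $0$
for $x\le-1$. For $\tau$ small, depending on $J$, we have
\begin{equation}\label{ubar}
\|\p_x^k\bar u\|_{L^\infty(\rr)}\le C\tau^{-k},\qquad1\le k\le5.
\end{equation}
Here $C$ is independent of $J$, because the terms with $j\ge1$ carry an extra
factor $\tau^\sigma$.

\head{The exact solution.}
On the whole line we solve, in the direction of increasing $\tau$,
\[
z_t+z_{xxx}+(2\bar uz+z^2)_x=-\mathcal R,\qquad z=0\ \text{ at }\ \tau=1/n.
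\]
Let $\mathcal N^2=\sum_{k=0}^4\tau^{2k}\|\p_x^kz\|_{L^2(\rr)}^2$, so that
$\|z_x\|_{L^\infty}\lesssim\tau^{-2}\mathcal N$. The standard energy estimates
and \eqref{ubar} give
\[
\frac{d\mathcal N}{d\tau}\le C_1\big(\tau^{-1}+\tau^{-2}\mathcal N\big)\mathcal N
+C_J\tau^{J\sigma-2},
\]
with $C_1$ independent of $J$. Fix $J$ with $J\sigma\ge2C_1+7$. As long as
$\mathcal N\le\tau$, this inequality gives $\mathcal N\le C_J\tau^{J\sigma-1}$.
So there is $T>0$, independent of $n$, such that $z$ exists for
$1/n\le\tau\le T$ and $\|z\|_{H^4}\le\tau$. Letting $n\to\infty$ along a
subsequence, local compactness gives a solution for $0<\tau\le T$ with the same
bound. By the equation it lies in $C_tH^3\cap C_t^1L^2$.

For $x\ge0$, the function $u=u^J+z$ solves the KdV equation. The functions
$w-\frac12\max\{-\zeta,0\}$ and $W_j$, $j\ge1$, are bounded. Hence
$\tau u=\frac12\max\{x_0-x,0\}+O(\tau^{1-m})$. At $x=0$, the function
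$u-(x_0-x)/(2\tau)$ and its $x$-derivative are
\[
O\big(\tau^{-m+(1-m)\vartheta}\big)=O(\tau^{\vartheta-1}).
\]
Therefore $\varphi=(u_x+\gamma u)(0,\cdot)=O(\tau^{\vartheta-1})$. This belongs
to $L^p(0,T)$ by the choice of $\vartheta$. \,$\square$

\end{document}
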